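\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dmd}{\Diamond}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hist}{\mathrm{hist}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sIn}{\mathrm{in}}
\newcommand{\sOut}{\mathrm{out}}

\title{On Expressive Completeness of Tense Logics\\ over Finite Transitive Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
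\maketitle

\begin{abstract}
  We describe the first-order formulas that are invariant under two-way bisimulation on finite
  transitive Kripke models. Up to equivalence, they are the formulas of tense logic extended with
  future and past tangle operators. On finite partial orders and finite strict orders, basic tense
  logic suffices, and a van Benthem theorem for bi-intuitionistic logic over finite models follows.
  The result holds for local and global bisimulation and for any finite number of relations, with
  or without converses. Each relation may be arbitrary, transitive, a preorder, a partial order, a
  strict order, or an equivalence. This extends the theorem of Dawar and Otto on one transitive
  relation and forward bisimulation.
\end{abstract}

\section{Introduction}
  \label{s:intro}
  A Kripke model is a first-order structure, and a modal formula defines a first-order property
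  $\varphi(x)$ of its worlds that does not distinguish bisimilar worlds. A modal language is
  \emph{expressively complete} for a class of models $\cC$ and a notion of bisimulation if the
  converse holds: every first-order formula that is invariant under bisimulations between members
  of $\cC$ is equivalent on $\cC$ to a formula of the language. This property need not pass to
  subclasses, and the usual compactness proof is unavailable for classes of finite models. The
  following results are known.
  \begin{itemize}
    \item The basic modal language is expressively complete for all models (van
          Benthem~\cite{vB76}) and for all finite models (Rosen~\cite{Ros97}).
    \item Its extensions with converse modalities and with the universal modality are expressively
          complete for two-way and global bisimulation on all finite models (Otto~\cite{Ott04}).
    \item The basic language is expressively complete for finite models with several equivalence
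          relations (Dawar and Otto~\cite{DO09}). Canavoi and Otto~\cite{CO17} extended this to
          common knowledge.
    \item For finite models with one transitive relation and forward bisimulation, the basic
          language is \emph{not} expressively complete. Dawar and Otto~\cite{DO09} showed that it
          becomes so after adding a polyadic connective, now called the \emph{tangle}~\cite{FD11}.
  \end{itemize}
  Recent work on such theorems in the finite includes~\cite{BCY26,Ott26}, and~\cite{CDK25,PMK24}
  treat fixed-point logics.

  The list leaves out the standard setting of tense logic, in which a transitive relation is
  traversed in both directions. Which first-order properties are invariant under two-way
  bisimulation on finite transitive models? In particular, is basic tense logic expressively
  complete for finite partial orders? The same question arises for several transitive relations,
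  as in fusions of copies of $\mathrm{S4}$ or in description logics with transitive roles. As far
  as we know, none of these cases has been settled.

  Neither of the two established methods applies directly. The method of~\cite{Ott04} removes short
  cycles from the Gaifman graph, whereas transitivity forces triangles. The method used for
  transitive frames in~\cite{DO09} works with tree-like models. With a converse or a second
  relation, however, a finite model need not be bisimilar to a finite tree of clusters. Moreover,
  on one transitive relation the bisimulation-invariant fragments of first-order and monadic
  second-order logic coincide in the finite~\cite{DO09}, and this fails in our setting
  (Example~\ref{e:mso}).

  We answer these questions in Theorem~\ref{t:main}: one tangle for each available direction of each
  transitive relation is all that has to be added. The theorem covers the finite frames of every
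  fusion of $\mathrm{K}$, $\mathrm{K4}$, $\mathrm{S4}$, $\mathrm{S5}$, $\mathrm{GL}$, and
  $\mathrm{Grz}$, with any choice of converses, for both local and global bisimulation.

  The proof passes through a finer notion of bisimilarity, which distinguishes moves inside a
  cluster from moves that leave it. We first show that an invariant formula depends only on
  boundedly many rounds of the fine game. Here we combine Gaifman's theorem and covers of large
  girth, as in~\cite{Ott04}, with composition along the branches of a tree~\cite{MR03} and pumping
  along transitive paths~\cite{DO09}. The cover is taken of a graph that generates the model, and
  paths are measured by the number of times they change direction. We then show that models that
  agree on enough tangled formulas have bisimilar companions that agree in the fine game. For this
  we use a bounded form of Segerberg's bulldozing~\cite{Seg71}. The main difficulties are that a
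  finite bulldozed cluster has a visible end, and that backward moves reveal the path by which a
  world was reached.

  Section~\ref{s:prelims} fixes notation and states the theorem. Section~\ref{s:gen} contains two
  general lemmas. The two halves of the argument occupy Sections~\ref{s:fo} and~\ref{s:unr}, and
  they are put together in Section~\ref{s:main}. Section~\ref{s:notes} treats tense and
  bi-intuitionistic logic on orders, and Section~\ref{s:prob} lists some remaining questions.

\section{Preliminaries}
  \label{s:prelims}
  \subsection{Models and bisimulations}
    Fix a finite set of propositional variables and a finite set $I$ of indices. A \emph{model} is
    a tuple $M=(W,(R_i)_{i\in I},V)$ with $W\neq\emptyset$. A \emph{direction} of index $i$ is a pair
    $d=(i,+)$ or $d=(i,-)$, and $-d$ is the opposite direction. We put $R_{(i,+)}:=R_i$ and
    $R_{(i,-)}:=R_i^{-1}$. For a relation $R$, we write $R(x)$ and $R(X)$ for the sets of successors
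    of a world $x$ and of a set $X$.

    Fix a set $D$ of directions that contains $(i,+)$ for every $i$. A \emph{$D$-bisimulation} is a
    bisimulation with respect to the relations $R_d$, $d\in D$. It is \emph{two-way} if $D$ contains
    all directions, and \emph{global} if every world of either model is related to some world of the
    other. A \emph{$D$-morphism} is a surjective map whose graph is a $D$-bisimulation.

    Bisimilarity for $k$ rounds (\emph{$k$-bisimilarity}) is defined as usual for any structures with
    labelled points and binary relations. For a fixed finite set of labels and finitely many
    relations, it has finitely many classes, counted over all structures together.

    Suppose that $R_i$ is transitive and that $d$ has index $i$. Put
    \[
      E_i:=R_i\cap R_i^{-1},\qquad S_d:=R_d\setminus E_i .
    \]
    The \emph{$i$-cluster} (or \emph{$d$-cluster}) of $x$ is $C_i(x):=\{x\}\cup E_i(x)$. It is
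    \emph{degenerate} if $E_i(x)=\emptyset$.

  \subsection{Tangled formulas}
    Formulas of $\TL_D$ are built from variables by Boolean connectives, the modalities $\Dmd_d$ for
    $d\in D$, and the \emph{tangles} $\Dmd_d^\infty\Gamma$. Here $\Gamma$ is a finite non-empty set
    of formulas, and $d\in D$ is a direction whose relation is required to be transitive. On finite
    models,
    \[
      x\vDash\Dmd_d^\infty\Gamma\iff
      \begin{array}{l}
        \text{there is a non-degenerate $d$-cluster $C\subseteq R_d(x)$ such that}\\
        \text{every $\gamma\in\Gamma$ is true somewhere in $C$.}
      \end{array}
    \]
    This is a first-order condition. By finiteness, it holds iff there is an infinite $R_d$-path from
    $x$ on which every $\gamma\in\Gamma$ is true infinitely often. Hence $\TL_D$-formulas are
    invariant under $D$-bisimulations between finite models. Formulas of $\TL_D^\exists$ are Boolean
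    combinations of formulas $\psi$ and $\exists\psi$ with $\psi\in\TL_D$, where $\exists\psi$ says
    that $\psi$ is true somewhere. They are invariant under global $D$-bisimulations between finite
    models.

    \begin{theorem}
      \label{t:main}
      For every $i\in I$, choose one of the following requirements on $R_i$: none; transitive;
      transitive and antisymmetric; strict partial order; equivalence; preorder; partial order. Let
      $\cC$ be the class of finite models that meet them, and let $\varphi(x)$ be a first-order
      formula.
      \begin{enumerate}
        \item $\varphi$ is invariant under global $D$-bisimulations on $\cC$ iff it is equivalent on
              $\cC$ to a formula of $\TL_D^\exists$.
        \item $\varphi$ is invariant under $D$-bisimulations on $\cC$ iff it is equivalent on $\cC$
              to a formula of $\TL_D$.
      \end{enumerate}
    \end{theorem}

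    The \emph{depth} of a formula counts nested modalities and tangles. Let $\tp_k(x)$ be the set of
    $\TL_D$-formulas of depth at most $k$ that are true at $x$, and let
    $\tp_k(X):=\{\tp_k(x)\mid x\in X\}$. There are finitely many such \emph{$k$-types}, and each is
    defined by one formula of depth at most $k$. We write $x\equiv_k y$ if $\tp_k(x)=\tp_k(y)$, and
    $M,w\equiv_k^\exists N,v$ if $w\equiv_k v$ and the two models realize the same $k$-types.

  \subsection{Locality and covers}
    Besides elementary Ehrenfeucht--Fra\"iss\'e arguments (see~\cite{Lib04}), we use two known facts.
    Distance in a model is measured in its Gaifman graph, where two distinct worlds are adjacent if
    some $R_i$ relates them. A formula $\psi(x)$ is \emph{$\ell$-local} if its quantifiers are
    restricted to the ball of radius $\ell$ around $x$.

    \begin{theorem}[Gaifman~\cite{Gai82}]
      \label{t:gaif}
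      Every first-order formula $\varphi(x)$ is equivalent to a Boolean combination of local formulas
      $\psi(x)$ and of sentences saying that there are $n$ worlds at pairwise distance greater than
      $2\ell$ that all satisfy a given $\ell$-local formula.
    \end{theorem}

    A \emph{cover} of a simple graph $G$ is a graph $H$ with a surjective homomorphism onto $G$ that
    maps the neighbours of each vertex bijectively to the neighbours of its image.

    \begin{proposition}[see~\cite{Ott04}]
      \label{p:girth}
      For every $g$, every finite simple graph has a finite cover without cycles of length at most $g$.
    \end{proposition}

\section{General results on filtrations and trees}
  \label{s:gen}
  Until Section~\ref{s:main}, every index has one of four \emph{basic kinds}:
  \begin{center}
    (t) transitive;\quad (a) transitive and antisymmetric;\quad
    (s) strict order;\quad (e) equivalence.
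  \end{center}
  Let $\cK$ be the class of all models, finite or not, whose relations are of the prescribed kinds.
  If $i$ has kind (e), its two directions give the same relation, so we assume that $(i,-)\notin D$.

  The \emph{fine relations} of a model are the relations $E_i$ and the relations $S_d$ for
  \emph{all} directions $d$. We write $\simeq_r$ for $r$-bisimilarity with respect to the valuation
  and the fine relations. We write $M,w\simeq_r^\exists N,v$ if $w\simeq_r v$ and the two models
  realize the same $\simeq_r$-classes. A model has \emph{bounded height} if the lengths of its
  $S_d$-chains are bounded.

  The first lemma is a variant of the transitive filtration (see~\cite{ChZa97}).

  \begin{lemma}
    \label{l:filt}
    Let $T\in\cK$ have bounded height, and let $\pi$ be a $D$-morphism from $T$ onto a finite model
    $M$. For every $r$, there are a finite model $M'\in\cK$, a surjection $f:T\to M'$, and a
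    $D$-morphism $\pi':M'\to M$ such that $\pi=\pi'f$ and $f(u)\simeq_r u$ for all $u$.
  \end{lemma}
  \begin{proof}
    Let $\chi(u)$ consist of $\pi(u)$ and the $\simeq_r$-class of $u$. Let $h_i(u)$ be the largest
    length of an $S_{(i,+)}$-chain ending in $u$. Put
    \begin{align*}
      \sigma_i(u)&:=\bigl\langle h_i(u),\ \chi[E_i(u)],\ \chi[C_i(u)],\
                    \chi[S_{(i,+)}(u)],\ \chi[S_{(i,-)}(u)]\bigr\rangle,\\
      f(u)&:=\bigl\langle\chi(u),\ (\sigma_i(u))_{i\in I}\bigr\rangle .
    \end{align*}
    The worlds of $M'$ are the finitely many values of $f$, and $f(u)$ has the valuation of $u$. Let
    $f(u)\mathrel{E'_i}f(v)$ if $\sigma_i(u)=\sigma_i(v)$, $E_i(u)\neq\emptyset$, and, in case $i$
    has kind (a), $f(u)=f(v)$. Let $f(u)\mathrel{S'_i}f(v)$ if $h_i(u)<h_i(v)$ and
    \[
      \chi[C_i(v)\cup S_{(i,+)}(v)]\subseteq\chi[S_{(i,+)}(u)],\qquad
      \chi[C_i(u)\cup S_{(i,-)}(u)]\subseteq\chi[S_{(i,-)}(v)].
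    \]
    The relation $E'_i$ is symmetric and transitive. The relation $S'_i$ is a strict order that
    depends only on the $\sigma_i$-components. Hence $R'_i:=E'_i\cup S'_i$ is transitive, with
    symmetric part $E'_i$ and strict part $S'_i$. It has the required kind: $E'_i$ is contained in
    the identity for kind (a) and empty for kind (s), while for kind (e) it is reflexive and $S'_i$
    is empty.

    Let $F$ be a fine relation of $T$ and $F'$ the corresponding relation of $M'$. By construction,
    \begin{itemize}
      \item if $u\mathrel{F}v$, then $f(u)\mathrel{F'}f(v)$;
      \item if $f(u)\mathrel{F'}f(v)$, then $u\mathrel{F}v_0$ for some $v_0$ with $\chi(v_0)=\chi(v)$.
    \end{itemize}
    In the second item $v_0\simeq_r v$, so induction on $k\leq r$ gives $f(u)\simeq_k u$. Also
    $\pi(v_0)=\pi(v)$, which gives the forth condition for $\pi'(f(u)):=\pi(u)$. The back condition
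    follows from that for $\pi$ and the first item.
  \end{proof}

  For the second lemma, fix a number $m$ and a finite set of labels, each with a \emph{level} in
  $\{0,\dots,m\}$. Some ordered pairs of labels are declared \emph{rigid}. An edge of a labelled
  directed graph is rigid if the pair of labels of its ends is.

  \begin{definition}
    A \emph{system} is a finite acyclic directed graph with labelled vertices such that
    \begin{enumerate}
      \item levels do not decrease along edges;
      \item if $a\to b\to c$ and these vertices have the same level, then $a\to c$;
      \item if $a\to b$ is rigid, then no other successor of $a$ has the label of $b$.
    \end{enumerate}
    For $q\geq1$, a \emph{$q$-unfolding from $a$} is a finite tree whose nodes lie over vertices of
    the system, with the root over $a$. The children of a node over $b$ lie over successors of $b$:
    there is exactly one over $c$ if $b\to c$ is rigid, and there are at least $q$ otherwise. We
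    regard it as a first-order structure with the inherited labels and the ancestor order.
  \end{definition}

  \begin{lemma}
    \label{l:tree}
    For every $q$, there is $r$ such that $q$-unfoldings from $r$-bisimilar vertices of any two
    systems satisfy the same sentences of quantifier rank at most $q$.
  \end{lemma}
  \begin{proof}
    Call the set of true sentences of rank at most $k$ the \emph{$k$-theory} of a structure, possibly
    with a marked element. By induction on $k\leq q$, we find $r_k$ such that the $k$-theory of a
    $q$-unfolding from $a$ depends only on the $r_k$-bisimilarity class of $a$. Take $r_0:=0$, and
    suppose that $r_k$ has been found for some $k<q$.

    Let $U$ be a $q$-unfolding from $a$, and let $U_t$ be its subtree at a node $t$. Let $\kappa(t)$
    consist of the label of $t$ and, for each $k$-theory, the number of children $t'$ such that
    $U_{t'}$ has that theory, truncated at $k+1$. If one of these children is reached by a non-rigid
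    edge, the number is $k+1$. Otherwise they have distinct labels, so it suffices to count their
    labels. Hence $\kappa(t)$ depends only on the $(r_k+1)$-bisimilarity class of the vertex $b$
    under $t$, and we may denote it by $\kappa(b)$.

    The tree $U_t$ is a disjoint union of trees with a root added. The $k$-theory of a disjoint union
    depends only on the numbers, up to $k$, of summands with each $k$-theory. So $\kappa(t)$
    determines the $k$-theory of $(U_t,t)$. Likewise, if $z$ lies in $U_{t'}$ for a child $t'$ of
    $t$, then $\kappa(t)$ and the $k$-theory of $(U_{t'},z)$ determine that of $(U_t,z)$.

    Consequently, suppose that the branch from the root to $z$ lies over
    $a=a_0\to\dots\to a_p$. Then the $k$-theory of $(U,z)$ is computed by a fixed deterministic
    automaton that reads $\kappa(a_p),\dots,\kappa(a_0)$. Let $N$ be its number of states, and let
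    $\theta_j$ be its state after reading $\kappa(a_j)$.

    If more than $N+1$ vertices of the path have the same level, there are $0<j<j'$ such that
    $\theta_j=\theta_{j'}$ and $a_{j-1},\dots,a_{j'}$ all have that level. Deleting
    $a_j,\dots,a_{j'-1}$ leaves a path from $a$ with the same final state. Every path from $a$ lifts
    to $U$. Thus the $k$-theories of the structures $(U,z)$ are exactly the values computed on paths
    from $a$ with at most $(m+1)(N+1)$ vertices. The set of these theories determines the
    $(k+1)$-theory of $U$, so we can take $r_{k+1}:=r_k+1+(m+1)(N+1)$.
  \end{proof}

\section{Invariant formulas and fine bisimilarity}
  \label{s:fo}
  Let $M\in\cK$ be finite. Its \emph{diagram} $G(M)$ is the following simple graph. The vertices are
  the worlds of $M$ and the pairs $(i,C)$, where $C$ is an $i$-cluster. We call these pairs
  \emph{$i$-vertices}. A \emph{membership edge} joins $(i,C)$ to each $x\in C$. An oriented
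  \emph{order edge} leads from $(i,C)$ to $(i,C')$ whenever $C'\subseteq S_{(i,+)}(C)$.

  The label of a world $x$ records its valuation and the indices $i$ with $x\mathrel{R_i}x$. The
  label of $(i,C)$ records $i$ and whether $C$ is degenerate. An $i$-vertex is \emph{single} if it is
  degenerate or $i$ has kind (a).

  Each step along an edge has a \emph{sort}: $\sIn_i$ from a world to an $i$-vertex, $\sOut_i$ from an
  $i$-vertex to a world, and $(i,+)$ or $(i,-)$ along or against an order edge between $i$-vertices.
  A \emph{block} of a walk is a maximal run of steps of one sort.

  For $m\geq1$, we define a directed graph $\Sys_m(M)$. Its vertices are the triples $(g,\sigma,j)$,
  where $g$ is a vertex of $G(M)$, $\sigma$ is a sort or the symbol $0$, and $0\leq j\leq m$. The
  label consists of $\sigma$, the level $j$, and the label of $g$. There is an edge
  $(g,\sigma,j)\to(g',\sigma',j')$ if
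  \begin{itemize}
    \item there is a step of sort $\sigma'$ from $g$ to $g'$;
    \item $j'=j$ in case $\sigma'=\sigma$, and $j'=j+1$ otherwise;
    \item $(\sigma,\sigma')$ is not of the form $(\sOut_i,\sIn_i)$, nor of the form
          $(\sIn_i,\sOut_i)$ with $g$ single.
  \end{itemize}
  The edge is rigid if $\sigma'=\sIn_i$, or if $\sigma'=\sOut_i$ and $g$ is single. Since the
  relations $S_d$ are strict orders, $\Sys_m(M)$ is a system.

  For a $q$-unfolding $U$ of this system, define a model $B(U)$ on the nodes that lie over worlds.
  The valuation and the loops are read off the labels. For distinct $x$ and $y$, let
  $x\mathrel{R_i}y$ if they have tree neighbours $c$ and $c'$, respectively, over $i$-vertices such
  that one of the following holds:
  \begin{itemize}
    \item $c=c'$, and its label is non-degenerate;
    \item $c\neq c'$, and, for their last common ancestor $z$, all nodes in the interval $(z,c]$
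          carry the sort $(i,-)$ and all nodes in $(z,c']$ carry the sort $(i,+)$.
  \end{itemize}
  Thus $B(U)$ is defined in $U$ by first-order formulas that depend neither on $M$ nor on $q$.

  \begin{lemma}
    \label{l:cover}
    Let $M\in\cK$ be finite, $\ell,q\geq1$, and $m=3\ell$. There are a finite model $M^*\in\cK$ and a
    two-way morphism $\pi:M^*\to M$ with the following property. For every world $u$ of $M^*$, there
    is a $q$-unfolding $U$ of $\Sys_m(M)$ from $(\pi(u),0,0)$ such that $B(U)$ is isomorphic to an
    induced submodel of $M^*$ containing the ball of radius $\ell$ around $u$, with the root
    corresponding to $u$.
  \end{lemma}
  \begin{proof}
    We first multiply both the clusters and their members, a device also used
    in~\cite{DO09,Dvo26}. Let $M_1$ have the worlds $(x,a,b)$ with $x\in W$ and $0\leq a,b\leq q$,
    and let $(x,a,b)$ have the valuation of $x$. Let $(x,a,b)\mathrel{R_i}(y,a',b')$ if either
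    $x\mathrel{S_{(i,+)}}y$, or else $x\mathrel{E_i}y$, $a=a'$, and, in case $i$ has kind (a),
    $b=b'$. Then $M_1\in\cK$, and the projection is a two-way morphism onto $M$.

    The projection induces a map $G(M_1)\to G(M)$ that preserves labels and sorts. A step of sort
    $\sIn_i$, or of sort $\sOut_i$ from a single vertex, has exactly one lift at each preimage of its
    source. Every other step has at least $q+1$ lifts.

    Put $h:=|W|$. By Proposition~\ref{p:girth}, take a finite cover $H$ of $G(M_1)$ without cycles of
    length at most $2mh+h+2$, and pull back the labels and orientations. The worlds of $M^*$ are the
    vertices of $H$ over worlds. Each is adjacent to exactly one $i$-vertex. Let $x\mathrel{R_i}y$ if
    the $i$-vertices of $x$ and $y$ coincide and are non-degenerate, or if a non-empty directed path
    of order edges leads from the first to the second.

    Directed paths in $H$ project to strict chains in $M$. So they have length less than $h$, and
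    there are no directed cycles. The cover also preserves the number of members of an $i$-vertex.
    It follows that $M^*\in\cK$. The map $M^*\to M_1$ satisfies the forth conditions by transitivity
    and the back conditions by lifting edges. Let $\pi$ be its composition with the projection.

    Given $u$, let $U$ be the tree of non-backtracking walks in $H$ that start at $u$ and have at
    most $m$ blocks. Place a walk over the triple formed by the image of its endpoint, the sort of
    its last step, and its number of blocks. The ban on backtracking removes the unique lift in the
    two cases excluded from $\Sys_m(M)$. Otherwise it removes at most one of at least $q+1$ lifts.
    Hence $U$ is a $q$-unfolding.

    The walks in $U$ have length at most $mh$. The tree path between two nodes therefore gives a
    non-backtracking walk in $H$ of length at most $2mh$. If two distinct non-backtracking walks have
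    the same ends, their union contains a cycle no longer than the two together. Hence distinct nodes
    of $U$ have distinct endpoints. Moreover, if two distinct endpoints are related by $R_i$, the
    witnessing path in $H$ has length at most $h+2$, so it is the image of the tree path. Thus the
    endpoint map embeds $B(U)$ into $M^*$ as an induced submodel.

    Finally, a world at distance at most $\ell$ from $u$ is reached by a walk with at most $3\ell$
    blocks. Cancelling backtracking steps does not increase the number of blocks, so this world is in
    the image.
  \end{proof}

  \begin{theorem}
    \label{t:A}
    Let a first-order formula $\varphi(x)$ be invariant under global two-way bisimulations between
    finite members of $\cK$. Then there is $r$ such that $\varphi$ is invariant under
    $\simeq_r^\exists$ on finite members of $\cK$.
  \end{theorem}
  \begin{proof}
    Apply Theorem~\ref{t:gaif} to $\varphi$. Let $\Psi$ be the set of local formulas that occur, let
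    $\ell\geq1$ bound their radii, and let $n\geq1$ bound the numbers of worlds in the sentences. Put
    $m:=3\ell$. For $\psi\in\Psi$, the statement that $\psi$ holds at the root in $B(U)$ is a
    first-order sentence about $U$. Let $q\geq1$ bound the ranks of these sentences. Take $r_0$ from
    Lemma~\ref{l:tree}, and put $r:=r_0+1$.

    Let $M,N\in\cK$ be finite. We claim that, if $x\simeq_{k+1}y$, then $(g,\sigma,j)$ and
    $(g',\sigma,j)$ are $k$-bisimilar whenever $g,g'$ are either $x,y$ themselves or their
    $i$-vertices. Indeed, $\simeq_1$ determines the labels. A step of sort $\sIn_i$ keeps the pair
    $x,y$. A step of sort $\sOut_i$ keeps it or is answered by an $E_i$-move, and a step of sort $d$
    is answered by an $S_d$-move. The claim follows by induction on $k$.

    By Lemmas~\ref{l:tree} and~\ref{l:cover}, worlds of $M^*$ and $N^*$ that lie over
    $\simeq_r$-equivalent worlds therefore satisfy the same formulas from $\Psi$.

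    Suppose that $M,w\simeq_r^\exists N,v$. Let $\widehat M$ and $\widehat N$ be the disjoint unions
    of $n$ copies of $M^*$ and of $N^*$, and choose worlds $\hat w$ and $\hat v$ over $w$ and $v$.
    These worlds agree on $\Psi$. In either union, a sentence of the Gaifman form of $\varphi$ is true
    iff its local formula is true somewhere, so the unions agree on these sentences too. Hence
    $\varphi$ has the same value at $\hat w$ and $\hat v$. The unions map onto $M$ and $N$ by two-way
    morphisms, so $\varphi$ has the same value at $w$ and $v$.
  \end{proof}

\section{Tangled formulas and fine bisimilarity}
  \label{s:unr}
  In this section, we pass from $\equiv_s^\exists$ to $\simeq_r^\exists$ by replacing the models with
  bisimilar ones. Throughout, $M$ and $N$ are finite members of $\cK$.

  \subsection{Final clusters}
    Let $d\in D$. A \emph{$d$-cone} is a set $U$ of worlds with $R_d(U)\subseteq U$. For example,
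    $R_d(x)$ and $S_d(x)$ are $d$-cones. The \emph{$k$-profile} $\pr_k(U)$ consists of $\tp_k(U)$ and
    the family of all non-empty subsets of the sets $\tp_k(C)$, where $C\subseteq U$ is a
    non-degenerate $d$-cluster. The $(k+1)$-profile determines the $k$-profile. By the semantics of
    $\Dmd_d$ and $\Dmd_d^\infty$,
    \begin{equation}
      \label{eq:prof}
      x\equiv_{k+1}x'\quad\Longrightarrow\quad\pr_k(R_d(x))=\pr_k(R_d(x')).
    \end{equation}
    A $d$-cluster $C$ is \emph{$k$-final} if it is non-degenerate and no non-degenerate $d$-cluster
    $C'\subseteq S_d(C)$ satisfies $\tp_k(C')\supseteq\tp_k(C)$. A $k$-final cluster is also
    $(k+1)$-final. Directly from the definition,
    \begin{equation}
      \label{eq:nonfinal}
      C\text{ is not $k$-final}\quad\Longrightarrow\quad\pr_k(S_d(C))=\pr_k(R_d(C)).
    \end{equation}

    \begin{lemma}
      \label{l:final}
      Let $U$ and $U'$ be $d$-cones in finite models with $\pr_{k+3}(U)=\pr_{k+3}(U')$, and let
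      $C\subseteq U$ be $k$-final. Then there is a non-degenerate $d$-cluster $C'\subseteq U'$ with
      \[
        \tp_{k+1}(C')=\tp_{k+1}(C)\quad\text{and}\quad\pr_{k+1}(S_d(C'))=\pr_{k+1}(S_d(C)).
      \]
    \end{lemma}
    \begin{proof}
      Let $\Gamma$ consist of defining formulas for the types in $\tp_k(C)$, and put
      $\theta:=\Dmd_d^\infty\Gamma$. This formula has depth at most $k+1$. Within $R_d(C)$, it is true
      exactly on $C$.

      Choose a non-degenerate cluster $C_0\subseteq U'$ with $\tp_{k+3}(C_0)\supseteq\tp_{k+3}(C)$.
      Among the non-degenerate clusters in $R_d(C_0)$ that realize all of $\tp_k(C)$, choose an
      $S_d$-maximal one, $C'$. Within $R_d(C')$, the formula $\theta$ is true exactly on $C'$.

      Take $y'\in C'$. By~\eqref{eq:prof}, the cones $R_d(C_0)$ and $R_d(C)$ have the same
      $(k+2)$-profile, so $y\equiv_{k+2}y'$ for some $y\in R_d(C)$. Then $y\vDash\theta$, whence
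      $y\in C$. By~\eqref{eq:prof} again, $\pr_{k+1}(R_d(C))=\pr_{k+1}(R_d(C'))$. Separating the
      $(k+1)$-types that contain $\theta$ from those that do not gives the two equalities.
    \end{proof}

  \subsection{Unravelling with counters}
    Fix $n\geq1$. For $d\in D$, a \emph{$d$-letter} of $M$ is a tuple $(d,X,t,c,x)$ with a
    \emph{counter} $c\in\{0,\dots,n\}$ and a \emph{point} $x\in X$, of one of two forms:
    \begin{itemize}
      \item $t=\mathrm{thin}$, $X=\{x\}$ for an arbitrary world $x$, and $c\geq1$;
      \item $t=\mathrm{thick}$, $X$ is a subset of a non-degenerate $d$-cluster, and $X$ is the whole
            cluster if $c=0$.
    \end{itemize}
    In addition, every world $x$ is a \emph{root letter}, with point $x$ and a dummy direction $0$. The
    \emph{label} of a letter consists of its direction, its component $t$ if there is one, and the
    valuation of its point. The counter is not part of the label.

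    Let $a$ be a letter with point $x$, and let $b$ be a $d$-letter with point $y$. We write
    \begin{itemize}
      \item $a\to b$ if $x\mathrel{R_d}y$ and, in case $a$ is also a $d$-letter and
            $y\mathrel{R_d}x$, the counter of $b$ is smaller than that of $a$;
      \item $a\sim b$ if $a$ and $b$ are thick and differ at most in their points.
    \end{itemize}
    Bisimilarity of letters refers to the labels and to these two relations. The following properties
    are immediate:
    \begin{itemize}
      \item[(L1)] if $a\to b\to b'$ and $b,b'$ have the same direction, then $a\to b'$;
      \item[(L2)] if $a\to b\sim b'$, then $a\to b'$;
      \item[(L3)] a $\to$-path of $d$-letters has at most $|W|(n+1)$ letters.
    \end{itemize}

    The worlds of the model $T(M)$ are the words $a_0a_1\dots a_p$ such that $a_0$ is a root letter and
    $a_0\to a_1\to\dots\to a_p$. Let $\pi(u)$ be the point of the last letter of $u$, and give $u$ the
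    valuation of $\pi(u)$. Let $R_i$ be the least transitive relation such that, for the directions
    $d\in D$ of index $i$,
    \[
      u\mathrel{R_d}ub\quad\text{for $d$-letters }b,\qquad\qquad
      za\mathrel{R_i}zb\quad\text{for $d$-letters }a\sim b,
    \]
    whenever the words involved are worlds. If $i$ has kind (e), take the least equivalence relation
    instead.

    \begin{lemma}
      \label{l:T}
      The model $T(M)$ belongs to $\cK$ and has bounded height, and $\pi$ is a $D$-morphism onto $M$.
      If $i$ is not of kind {\rm(e)} and $d$ has index $i$, then
      \begin{enumerate}
        \item $u\mathrel{E_i}v$ iff $u=za$ and $v=zb$ for letters $a\sim b$ whose direction has
              index $i$;
        \item $u\mathrel{S_d}v$ iff $u=z\alpha$ and $v=z'\beta$, where $z=z'$ or $z\mathrel{E_i}z'$,
              $\alpha$ consists of $(-d)$-letters, $\beta$ consists of $d$-letters, and $\alpha\beta$
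              is non-empty.
      \end{enumerate}
      If $i$ has kind {\rm(e)}, then $u\mathrel{E_i}v$ iff $u=z\alpha$ and $v=z\beta$ for possibly
      empty words $\alpha,\beta$ of $(i,+)$-letters.
    \end{lemma}
    \begin{proof}
      The description for kind (e) is clear. For the other kinds, put $za$ and $zb$ into one group
      when $a\sim b$ have index $i$, and let every other world form a group by itself. If the last
      letter $b$ of $ub$ has index $i$, make the group of $u$ the parent of the group of $ub$. This
      gives a forest of groups, whose edges are oriented by $R_i$.

      An oriented forest has no directed cycles, so the groups are the $i$-clusters. This gives
      item~1. A path in the forest first moves towards the root and then away from it. It follows
      the direction $d$ iff the letters removed are $(-d)$-letters and the letters added are
      $d$-letters. This gives item~2.

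      The height is bounded by item~2 and (L3). For kind (a), every set $X$ is a singleton, and for
      kind (s) there are no thick letters. Hence $T(M)\in\cK$.

      The map $\pi$ is surjective and sends the generating pairs of $R_i$ into $R_i$, so the forth
      conditions hold. For the back condition, let $u$ end in a letter $a$ with point $x$, and let
      $x\mathrel{R_d}y$ with $d\in D$. Unless $a$ is a $d$-letter and $y\mathrel{R_d}x$, we can append
      $(d,\{y\},\mathrm{thin},1,y)$. In the remaining case, $x$ and $y$ lie in a non-degenerate cluster
      $C$. If the counter of $a$ is positive, append $(d,C,\mathrm{thick},0,y)$. If it is zero, replace
      $a$ by this letter.
    \end{proof}

  \subsection{Matching letters}
    We use the same $n$ for $M$ and $N$. A $d$-letter is \emph{$k$-free} if its counter exceeds $k$ or
    the $d$-cluster of its point is not $3k$-final. Informally, the counter of such a letter cannot be
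    noticed within $k$ moves.

    \begin{definition}
      Letters $a$ and $a'$ \emph{$k$-match} if they have the same label and their points are
      $\equiv_{3k+1}$-equivalent. For $d$-letters with sets $X,X'$, counters $c,c'$, and points in the
      $d$-clusters $C,C'$, we also require that $\tp_{3k+1}(X)=\tp_{3k+1}(X')$ and that one of the
      following holds:
      \begin{itemize}
        \item[(M1)] both letters are $k$-free;
        \item[(M2)] $c=c'$, the clusters are non-degenerate, $\tp_{3k+1}(C)=\tp_{3k+1}(C')$, and
                    $\pr_{3k+1}(S_d(C))=\pr_{3k+1}(S_d(C'))$.
      \end{itemize}
    \end{definition}
    Letters that $(k+1)$-match also $k$-match.

    Suppose that two clusters $C,C'$ satisfy the conditions on clusters in (M2). Then every $d$-letter
    $(d,X,t,c,x)$ with $x\in C$ has a \emph{copy} in $C'$, that is, a $k$-matching letter with the same
    counter. To obtain it, choose $x'\in C'$ with $x'\equiv_{3k+1}x$. In the thin case put
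    $X':=\{x'\}$. In the thick case let $X'$ consist of all worlds of $C'$ whose type lies in
    $\tp_{3k+1}(X)$. If $c=0$, then $X=C$ and so $X'=C'$, as required.

    \begin{lemma}
      \label{l:match}
      Let $k<n$, and let $U,U'$ be $d$-cones with $\pr_{3k+3}(U)=\pr_{3k+3}(U')$. Every $d$-letter $b$
      with point in $U$ $k$-matches a $d$-letter with point in $U'$ and counter at most $k+1$.
    \end{lemma}
    \begin{proof}
      Let $X$ be the set of $b$, and suppose that $b$ is $k$-free. The equality of profiles provides a
      set $X'\subseteq U'$ with $\tp_{3k+1}(X')=\tp_{3k+1}(X)$. It can be taken to be a singleton if
      $b$ is thin, and a subset of a non-degenerate cluster if $b$ is thick. Choose a point of the
      right type in $X'$ and the counter $k+1$. Then (M1) holds.

      Otherwise, the counter of $b$ is at most $k$ and its cluster is $3k$-final. Take a copy of $b$ in
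      the cluster provided by Lemma~\ref{l:final}.
    \end{proof}

    \begin{lemma}
      \label{l:letters}
      For $k\leq n$, letters that $k$-match are $k$-bisimilar. In particular, root letters
      $x\equiv_{3k+1}x'$ are $k$-bisimilar.
    \end{lemma}
    \begin{proof}
      Let $k<n$, and let $a,a'$ be $(k+1)$-matching letters with points $x,x'$. By symmetry, it
      suffices to answer every move from $a$ by a move from $a'$ to a $k$-matching letter. A
      $\sim$-move is answered by changing the point of $a'$ to one of the same $(3k+4)$-type as the
      new point of $a$.

      Let $a\to b$, where $b$ is a $d$-letter. Its point lies in $R_d(x)$, and by~\eqref{eq:prof} the
      cones $R_d(x)$ and $R_d(x')$ have the same $(3k+3)$-profile. If $a$ and $a'$ are not $d$-letters,
      apply Lemma~\ref{l:match} to these cones. Assume from now on that they are $d$-letters.

      Suppose that (M1) holds. If the counter of $a'$ exceeds $k+1$, apply Lemma~\ref{l:match} to the
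      same cones. The resulting letter $b'$ has a smaller counter, so $a'\to b'$. Otherwise the cluster
      of $x'$ is not $(3k+3)$-final. By~\eqref{eq:nonfinal}, we may then apply the lemma to $R_d(x)$
      and $S_d(x')$, and there is no condition on the counter.

      Suppose that (M2) holds. If the point of $b$ lies in $S_d(x)$, apply Lemma~\ref{l:match} to
      $S_d(x)$ and $S_d(x')$. Otherwise it lies in the cluster of $x$, and the counter of $b$ is smaller
      than the common counter of $a$ and $a'$. Take a copy of $b$ in the cluster of $x'$.
    \end{proof}

  \subsection{Matching words}
    Moves in $T(M)$ can also delete letters, so we need a finite summary of the history of a world.
    Consider non-empty words over a finite alphabet whose symbols have directions. A \emph{block} of a
    word is a maximal factor whose symbols have one direction. Let $\Pre(w)$ be the set of non-empty
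    words obtained from $w$ by deleting a non-empty suffix of its last block. If $a$ is the last
    symbol of $w$, put
    \[
      \hist_0(w):=a,\qquad \hist_{k+1}(w):=\bigl\langle a,\ \{\hist_k(z)\mid z\in\Pre(w)\}\bigr\rangle .
    \]
    Each function $\hist_k$ has finitely many values, and the following properties hold:
    \begin{itemize}
      \item[(H1)] $\hist_{k+1}(w)$ determines $\hist_k(w)$;
      \item[(H2)] $\hist_k(w)$ and $a$ determine $\hist_k(wa)$;
      \item[(H3)] the second component of $\hist_{k+1}(wa)$ depends only on $w$ and the direction
                  of $a$;
      \item[(H4)] if $w$ has more than $k$ blocks, then $\hist_k(w)$ depends only on the last $k$ blocks
                  and the symbol that precedes them.
    \end{itemize}
    Here (H1) and (H4) follow by induction on $k$. For (H2) and (H3), note that $\Pre(wa)$ equals
    $\{w\}\cup\Pre(w)$ if $a$ has the direction of the last symbol of $w$, and equals $\{w\}$ otherwise.

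    Let $\Sigma_j$ be the set of $j$-bisimilarity classes of letters, taken over all models and all
    $n$. It is finite. For a world $u$ of $T(M)$ or $T(N)$, let $\lambda_j(u)$ be the corresponding word
    over $\Sigma_j$. Define numbers $j_k$ and $L_k$ by
    \[
      j_0:=0,\qquad L_k:=1+\text{the number of values of $\hist_k$ over $\Sigma_{j_k}$},\qquad
      j_{k+1}:=j_k+L_k .
    \]
    They do not depend on $M$, $N$, or $n$. Put
    \[
      u\approx_k u'\quad:\Longleftrightarrow\quad
      \hist_k(\lambda_{j_k}(u))=\hist_k(\lambda_{j_k}(u')).
    \]
    The value of $\hist_k$ over a finer alphabet determines its value over a coarser one. Together with
    (H1), this shows that $\approx_{k+1}$ implies $\approx_k$.

    \begin{lemma}
      \label{l:short}
      Let $u\beta$ be a world, where $\beta$ is a non-empty word of $d$-letters. Then $\beta$ has a
      subsequence $\beta_0$ of length at most $L_k$, with the same last letter, such that $u\beta_0$ is
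      a world and $u\beta_0\approx_k u\beta$.
    \end{lemma}
    \begin{proof}
      Let $\beta=b_1\dots b_p$ with $p>L_k$. There are $1\leq e<e'<p$ such that
      $ub_1\dots b_e\approx_k ub_1\dots b_{e'}$. Delete $b_{e+1},\dots,b_{e'}$. The result is a world by
      (L1), and it is $\approx_k$-equivalent to $u\beta$ by (H2). Repeat as long as necessary.
    \end{proof}

    \begin{lemma}
      \label{l:words}
      If $u\approx_{3r}u'$, then $u\simeq_r u'$.
    \end{lemma}
    \begin{proof}
      Consider three kinds of \emph{elementary moves}: deleting a non-empty suffix of $d$-letters,
      replacing the last letter $a$ by a letter $b\sim a$, and appending a non-empty word of
      $d$-letters. We claim that, if $u\approx_{k+1}u'$, then every elementary move from $u$ can be
      answered from $u'$ by one of the same kind and direction, with $\approx_k$-equivalent results.
      Note that the last letters $a$ and $a'$ of $u$ and $u'$ are $j_{k+1}$-bisimilar.

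      For a deletion, the claim follows from the definition of $\hist_{k+1}$.

      For a replacement of $a$ by $b$, choose $b'\sim a'$ that is $j_k$-bisimilar to $b$. Replacing $a'$
      by $b'$ gives a world by (L2). The results are $\approx_k$-equivalent: their last letters have
      the same class, and for $k>0$ the second components of $\hist_k$ remain those of $u$ and $u'$
      by (H3).

      If a word $\beta$ is appended, shorten it to $\beta_0$ by Lemma~\ref{l:short}. Since
      $j_{k+1}=j_k+L_k$, there is a $\to$-path $\beta_0'$ from $a'$ whose letters are $j_k$-bisimilar to
      the corresponding letters of $\beta_0$. By (H2),
      $u'\beta_0'\approx_k u\beta_0\approx_k u\beta$. This proves the claim.

      By Lemma~\ref{l:T}, a step along a fine relation is a sequence of at most three elementary moves.
      The answering sequence is a step along the same fine relation. Since $\approx_0$ preserves the
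      valuation, the lemma follows by induction on $r$.
    \end{proof}

    \begin{theorem}
      \label{t:B}
      For every $r$, there is $s$ with the following property. If $M,N\in\cK$ are finite and
      $M,w\equiv_s^\exists N,v$, then there are finite $M',N'\in\cK$ with worlds $w',v'$ and
      $D$-morphisms $M',w'\to M,w$ and $N',v'\to N,v$ such that $M',w'\simeq_r^\exists N',v'$.
    \end{theorem}
    \begin{proof}
      Put $k:=3r$, $n:=j_k+2+kL_k$, and $s:=3n+1$, and form $T(M)$ and $T(N)$ with this $n$. By
      Lemma~\ref{l:letters}, the root letters $w$ and $v$ are $n$-bisimilar. Hence $w\approx_k v$ as
      one-letter words.

      Let $u$ be any world of $T(M)$. We first find a world $u_0\approx_k u$ of length at most $2+kL_k$.
      Suppose that $u$ has more than $k+1$ blocks. Let $\xi$ consist of the last $k$ blocks, let $a$ be
      the letter before $\xi$, and let $y$ be the point of the letter before $a$. Then $ya\xi$ is a
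      world, and $ya\xi\approx_k u$ by (H4). So we may assume that $u$ consists of at most two letters
      followed by at most $k$ blocks. Shorten these blocks in turn by Lemma~\ref{l:short}. Each keeps its
      last letter, so the whole word remains a world, and its $\approx_k$-class is unchanged by (H2).

      Let $x$ be the root letter of $u_0$, and choose $x'\equiv_s x$ in $N$. By Lemma~\ref{l:letters},
      $x$ and $x'$ are $n$-bisimilar. Hence there is a world $u'$ of $T(N)$ that starts with $x'$ and
      satisfies $\lambda_{j_k}(u')=\lambda_{j_k}(u_0)$. Then $u'\approx_k u$.

      The same argument applies with $M$ and $N$ interchanged. By Lemma~\ref{l:words}, we obtain
      $T(M),w\simeq_r^\exists T(N),v$. By Lemma~\ref{l:T}, we can apply Lemma~\ref{l:filt} to both
      models, and this gives $M'$ and $N'$.
    \end{proof}

\section{Expressive completeness}
  \label{s:main}
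  \begin{proof}[Proof of Theorem~\ref{t:main}]
    The implications from right to left were noted in Section~\ref{s:prelims}. We prove the converse
    implications in three steps.

    \emph{Step 1: all indices have basic kinds.} Let $\varphi$ be invariant under global
    $D$-bisimulations. Every two-way bisimulation is a $D$-bisimulation, so Theorem~\ref{t:A} provides
    a number $r$. Take $s$ from Theorem~\ref{t:B}. If $M,w\equiv_s^\exists N,v$, then
    \[
      M\vDash\varphi(w)\iff M'\vDash\varphi(w')\iff N'\vDash\varphi(v')\iff N\vDash\varphi(v).
    \]
    Thus $\varphi$ defines a union of $\equiv_s^\exists$-classes. There are finitely many classes, and
    each is definable in $\TL_D^\exists$. This proves item~1.

    Suppose that $\varphi$ is invariant under all $D$-bisimulations, and let $w\equiv_s v$ for worlds
    $w$ of $M$ and $v$ of $N$. The disjoint union $K$ of $M$ and $N$ belongs to $\cC$, and
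    $K,w\equiv_s^\exists K,v$. Hence $\varphi$ has the same value at $w$ and $v$ in $K$, and by
    invariance also in $M$ and $N$. So $\varphi$ defines a union of $s$-types, which proves item~2.

    \emph{Step 2: unrestricted relations are also allowed.} Replace every unrestricted index $j$ by
    two indices $j',j''$ of kind (s), with backward directions iff $(j,-)\in D$. Add a new variable $o$.
    For a model $N$ of the new signature, let $N^\downarrow$ consist of the worlds satisfying $o$. Its
    relations are the restrictions of the old relations of basic kinds and of
    \[
      R_j:=\{(x,y)\mid x\mathrel{R_{j'}}z\mathrel{R_{j''}}y\text{ for some }z\}.
    \]
    A (global) bisimulation for the new directions restricts to a (global) $D$-bisimulation between
    the models $N^\downarrow$. Hence the first-order formula ``$o(x)$ and
    $N^\downarrow\vDash\varphi(x)$'' is invariant. By Step~1, it is equivalent to a tangled formula
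    $\psi$ of the new signature.

    For $M\in\cC$, form $M^\uparrow$ by making $o$ true at all worlds and subdividing every edge
    $x\mathrel{R_j}y$ as $x\mathrel{R_{j'}}z\mathrel{R_{j''}}y$. The new world $z$ satisfies no
    variables. It has loops for the indices of kind (e) and no other edges. Then
    $(M^\uparrow)^\downarrow=M$, so it remains to express in $M$ the truth of $\psi$ in $M^\uparrow$.

    We show by induction that the truth of any tangled formula $\eta$ at old worlds is expressed by a
    formula of $\TL_D$. At the same time, we show that its truth at the world subdividing
    $x\mathrel{R_j}y$ is expressed by a finite disjunction of conditions ``$x\vDash\alpha_l$ and
    $y\vDash\beta_l$'' with $\alpha_l,\beta_l\in\TL_D$. Such disjunctions are closed under Boolean
    operations.

    At old worlds, $\Dmd_{(j',+)}\eta$ and $\Dmd_{(j'',-)}\eta$ become
    \[
      \bigvee_l\bigl(\alpha_l\wedge\Dmd_{(j,+)}\beta_l\bigr)\quad\text{and}\quad
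      \bigvee_l\bigl(\beta_l\wedge\Dmd_{(j,-)}\alpha_l\bigr),
    \]
    and the old modalities and tangles are unchanged. At the subdividing world, $\Dmd_{(j',-)}\eta$ and
    $\Dmd_{(j'',+)}\eta$ are conditions on $x$ and on $y$, respectively, and modalities and tangles of
    kind (e) reduce to the conjunction of their arguments. In all other cases, the modality or tangle
    is false. Finally, in $M^\uparrow$ the formula $\exists\eta$ says that some old world satisfies
    $\eta\vee\bigvee_j\Dmd_{(j',+)}\eta$, so it also translates.

    \emph{Step 3: preorders and partial orders are also allowed.} Let $\cC'\supseteq\cC$ be obtained by
    weakening these two requirements to the kinds (t) and (a), respectively. Taking the reflexive
    closures of the relations concerned maps each $M\in\cC'$ to a model $M^=\in\cC$. A (global)
    $D$-bisimulation between $M$ and $N$ is also one between $M^=$ and $N^=$. So the first-order
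    formula ``$M^=\vDash\varphi(x)$'' is invariant on $\cC'$, and Step~2 applies to it. On $\cC$, it is
    equivalent to $\varphi$.
  \end{proof}

\section{Some notes on tense and bi-intuitionistic logic}
  \label{s:notes}
  The formula $\Dmd_d^\infty\Gamma$ is false on strict orders. It is equivalent to
  $\Dmd_d\bigwedge\Gamma$ on partial orders and to $\bigwedge_{\gamma\in\Gamma}\Dmd_d\gamma$ on
  equivalences. So tangles can be omitted from Theorem~\ref{t:main} for relations of these three
  kinds. In particular, we obtain the following.

  \begin{corollary}
    \label{c:tense}
    On finite partial orders, and on finite strict orders, a first-order formula is invariant under
    two-way bisimulations iff it is equivalent to a formula of basic tense logic. For global two-way
    bisimulations, the same holds with the universal modality added.
  \end{corollary}

  A \emph{bi-intuitionistic model} is a partial order with an upward closed valuation. Besides the
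  intuitionistic connectives, bi-intuitionistic formulas may contain co-implication $\alpha-\beta$,
  which is true at $x$ iff some $y\leq x$ satisfies $\alpha$ but not $\beta$. Badia~\cite{Bad16} proved
  a van Benthem theorem for this language over all models. We get one over finite models. Below,
  $\Box$ is the forward box and $\Dmd^-$ is the backward diamond.

  \begin{corollary}
    On finite bi-intuitionistic models, a first-order formula $\varphi(x)$ is equivalent to a
    bi-intuitionistic formula iff it is invariant under two-way bisimulations and always defines an
    upward closed set.
  \end{corollary}
  \begin{proof}
    Bi-intuitionistic formulas have both properties. For the converse, let $M$ be a finite partial
    order with an arbitrary valuation, and let $M^\Box$ interpret each variable $p$ as $\Box p$. The
    first-order formula ``$M^\Box\vDash\varphi(x)$'' is invariant under two-way bisimulations. By
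    Corollary~\ref{c:tense}, it is equivalent to a tense formula $\psi$. On bi-intuitionistic models we
    have $M^\Box=M$, so $\varphi$ is equivalent to $\psi$, and by upward closure to $\Box\psi$.

    For bi-intuitionistic $\alpha_l,\beta_l$ and classical negation, these models validate
    \[
      \Box\bigwedge_l(\neg\alpha_l\vee\beta_l)\equiv\bigwedge_l(\alpha_l\to\beta_l),\qquad
      \Dmd^-\bigvee_l(\alpha_l\wedge\neg\beta_l)\equiv\bigvee_l(\alpha_l-\beta_l),
    \]
    where $\to$ is intuitionistic implication. By induction, every tense formula is equivalent to a
    Boolean combination of bi-intuitionistic formulas. The first equivalence then turns $\Box\psi$ into
    a bi-intuitionistic formula.
  \end{proof}

  On preorders, the converse and universal modalities do not make up for the tangle. The following
  example is a two-way form of the separation found in~\cite{DO09}.

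  \begin{example}
    Let $N_n$ be the order $(\{1,\dots,2n\},\leq)$ with $p$ true at the even points. Let $M_n$ be the
    preorder obtained by adding the pair $(n+1,n)$. The forward tangle of $\{p,\neg p\}$ is true at $1$
    in $M_n$ and false at $1$ in $N_n$.

    Call $x$ \emph{$k$-deep} if $2k<x\leq2n-2k$. For $n\geq2k+2$, worlds $x$ of $M_n$ and $y$ of $N_n$
    are two-way $k$-bisimilar if they are equal, or if they are $k$-deep and have the same parity. This
    follows by induction on $k$. From equal worlds, copy the move, and answer a use of the added pair
    by moving to $n+2$ or $n-1$. From $(k+1)$-deep worlds, copy a move to a world that is not $k$-deep,
    and answer any other move by at most one step in the same direction. Hence no tense formula with
    the universal modality defines this tangle on finite preorders.
  \end{example}

  Unlike in the case of one transitive relation and forward bisimulation, first-order logic cannot be
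  replaced by monadic second-order logic in Theorem~\ref{t:main}.

  \begin{example}
    \label{e:mso}
    The property ``a world satisfying $p$ is reachable along $R\cup R^{-1}$'' is definable in monadic
    second-order logic and invariant under two-way bisimulations. On the orders
    $x_0<x_1>x_2<x_3>\cdots$, the truth at $x_0$ of a tangled formula of depth $k$ does not depend on
    the valuation beyond $x_k$. So no formula of $\TL_D$ defines this property on finite orders.
  \end{example}

\section{Problems for future research}
  \label{s:prob}
  Our proof treats the relations as independent of each other, and it makes no attempt to keep the
  resulting formula small. We leave the following questions open.
  \begin{enumerate}
    \item The depth obtained in Theorem~\ref{t:main} is not bounded by an elementary function of the
          quantifier rank of $\varphi$. Is there an elementary bound?
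    \item What is the invariant fragment when inclusions between relations are allowed, as in the
          description logic $\mathcal{SHI}$? If $R_1\subseteq R_2$ and $R_2$ is transitive, then
          first-order formulas can speak about the $R_1$-edges inside an $R_2$-cluster.
    \item Is there a characterization for finite models in which $R_2$ is exactly the transitive
          closure of $R_1$?
  \end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bad16}
G.~Badia (2016): \emph{Bi-simulating in bi-intuitionistic logic}.
Studia Logica 104, pp.~1037--1050.

\bibitem{vB76}
J.~van Benthem (1976): \emph{Modal Correspondence Theory}.
Ph.D. thesis, University of Amsterdam.

\bibitem{BCY26}
J.~van Benthem, B.~ten Cate \& X.~Yang (2026): \emph{When do modal definability and preservation
theorems transfer to the finite?} arXiv:2603.12171.

\bibitem{CO17}
F.~Canavoi \& M.~Otto (2017): \emph{Common knowledge and multi-scale locality analysis in Cayley
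structures}. In: Proceedings of LICS 2017.

\bibitem{ChZa97}
A.~Chagrov \& M.~Zakharyaschev (1997): \emph{Modal Logic}.
Oxford Logic Guides 35, Clarendon Press.

\bibitem{CDK25}
T.~Colcombet, A.~Doumane \& D.~Kuperberg (2025): \emph{Tree algebras and bisimulation-invariant MSO
on finite graphs}. In: Proceedings of ICALP 2025. Extended version: arXiv:2407.12677.

\bibitem{DO09}
A.~Dawar \& M.~Otto (2009): \emph{Modal characterisation theorems over special classes of frames}.
Annals of Pure and Applied Logic 161, pp.~1--42.

\bibitem{Dvo26}
L.~V. Dvorkin (2026): \emph{On interpretations of normal modal logics}. AiML 2026; arXiv preprint.

\bibitem{FD11}
D.~Fern\'andez-Duque (2011): \emph{Tangled modal logic for spatial reasoning}.
In: Proceedings of IJCAI 2011, pp.~857--862.

\bibitem{Gai82}
H.~Gaifman (1982): \emph{On local and non-local properties}.
In: Proceedings of the Herbrand Symposium, Logic Colloquium '81, North-Holland, pp.~105--135.

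\bibitem{Lib04}
L.~Libkin (2004): \emph{Elements of Finite Model Theory}. Springer.

\bibitem{MR03}
F.~Moller \& A.~Rabinovich (2003): \emph{Counting on CTL$^*$: on the expressive power of monadic path
logic}. Information and Computation 184, pp.~147--159.

\bibitem{Ott04}
M.~Otto (2004): \emph{Modal and guarded characterisation theorems over finite transition systems}.
Annals of Pure and Applied Logic 130, pp.~173--205.

\bibitem{Ott26}
M.~Otto (2026): \emph{Invariance and expressiveness: modal variations}. arXiv:2611.26244.

\bibitem{PMK24}
M.~Pflueger, J.~Marti \& E.~V. Kostylev (2024): \emph{A characterisation theorem for two-way
bisimulation-invariant monadic least fixpoint logic over finite structures}.
In: Proceedings of LICS 2024.

\bibitem{Ros97}
E.~Rosen (1997): \emph{Modal logic over finite structures}.
Journal of Logic, Language and Information 6, pp.~427--439.

\bibitem{Seg71}
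K.~Segerberg (1971): \emph{An Essay in Classical Modal Logic}. Filosofiska Studier 13, Uppsala.

\end{thebibliography}

\end{document}
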